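\documentclass[10pt,a4paper]{article}
\usepackage[top=70pt,bottom=90pt,left=64pt,right=64pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\colim}{\operatorname*{colim}}

\title{Reducing Equivariant Homotopy to $p$-Groups for Compact Lie Groups}
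\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:} For a finite group $G$, the homotopy of a $G$-spectrum can be assembled from its geometric fixed points on subquotients of prime power order. We extend this to all compact Lie groups. If $G$ has rank $r$, then $G$-spectra satisfy descent to the finite subquotients of prime power order, with a horizontal vanishing line at height exactly $r$. We also determine precisely which subquotients are needed to express the homotopy groups themselves as a limit.

\tableofcontents

\section{Introduction}

Throughout, $G$ is a compact Lie group. A \textbf{section} of $G$ is a pair $\sigma=(L,K)$ of closed subgroups with $K\lhd L$. For a $G$-spectrum $X$ and a virtual representation $V$, restriction to $L$ followed by geometric $K$-fixed points gives a map
$$\pi_V^G(X)\rightarrow\pi_V^\sigma(X):=\pi_{V^K}^{L/K}(\Phi^KX),\qquad x\mapsto x_\sigma.$$
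The target is easier to compute when $L/K$ is small, which suggests the following question.

\begin{question}
From which sections can $\pi_V^G(X)$ be recovered, for all $X$ and $V$ at once?
\end{question}

For finite groups, an answer is given by the main theorem of Liu's paper on the splitting method:

\begin{theorem}\label{liu}
\cite{Liu} Let $G$ be finite, of order divisible by at least two primes. Then $\pi_V^G(X)$ is a limit of suitable localizations of the groups $\pi_V^{(L,K)}(X)$ with $|L/K|$ a prime power.
\end{theorem}

The $p$-local form of this reduction goes back to Araki \cite{Ara}; see also \cite[V.6]{LMS} and \cite[XVII]{May}. It rests on a finite decomposition of the sphere by idempotents of the localized Burnside ring. In positive dimension this tool is not enough. The localized Burnside ring may have infinitely many idempotents, as for $O(2)$ at odd primes, or no nontrivial ones, as for a torus.
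\medskip

We will show that finite $p$-groups nevertheless control every compact Lie group. Let $\sP$ be the set of sections $(L,K)$ such that $L/K$ is \emph{finite of prime power order}, the trivial group included. Each section gives a commutative ring $G$-spectrum $\Lambda_\sigma$, and we form their product:
$$\Lambda_\sigma:=F_L(G_+,\tE\sF[K]),\qquad\Lambda:=\prod_{\sigma\in\sP}\Lambda_\sigma.$$
Here $\sF[K]$ is the family of subgroups of $L$ which do not contain $K$. We have $\pi_V^G(Y\wedge\Lambda_\sigma)=\pi_V^\sigma(Y)$. So if $Y$ is a filtered colimit of finite $G$-spectra $Y_\alpha$, then
\begin{equation}\label{lambdahom}
\pi_V^G(Y\wedge\Lambda)\cong\colim_\alpha\prod_{(L,K)\in\sP}\pi_{V^K}^{L/K}(\Phi^KY_\alpha),
\end{equation}
and every acting group on the right is a finite $p$-group.

\begin{theorem}\label{main}
(\textbf{Main Theorem}) Let $G$ be any compact Lie group, and let $r$ be its rank.

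\textbf{(a)} Let $X_0,\dots,X_r$ be finite $G$-spectra, and let $x_i\in\pi_\bigstar^G(X_i)$ vanish on all sections in $\sP$. Then $x_0x_1\cdots x_r=0$ in $\pi_\bigstar^G(X_0\wedge\dots\wedge X_r)$.

\textbf{(b)} For every $G$-spectrum $X$ and virtual representation $V$, there is a strongly convergent spectral sequence
$$E_2^{s,t}=H^s\big(\pi_{V+t}^G(X\wedge\Lambda^{\wedge\bullet+1})\big)\Rightarrow\pi_{V+t-s}^G(X).$$
It satisfies $E_{r+2}=E_\infty$, and $E_{r+2}^{s,*}=0$ for $s>r$.

\textbf{(c)} The algebra $\Lambda$ is descendable. In particular, $\mathrm{Sp}^G\simeq\operatorname{Tot}\operatorname{Mod}(\Lambda^{\wedge\bullet+1})$ as symmetric monoidal $\infty$-categories.

\textbf{(d)} For every $G$, the number of factors in (a) and the height of the vanishing line in (b) are optimal. That is, there are $r$ classes as in (a) with nonzero product, and $E_\infty^{r,*}\neq0$ for some finite $X$.
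\end{theorem}

No prime is inverted or completed. When $G$ is finite we have $r=0$, and (b) expresses $\pi_V^G(X)$ as an equalizer. By (d), a limit formula over $\sP$ fails for every $G$ of positive dimension. Our second theorem says exactly which sections have to be added to restore it.

Call a compact Lie group \textbf{$p$-basic} if it is a finite $p$-group, or if it has positive dimension and an open normal abelian subgroup of $p$-power index. Call it \textbf{basic} if it is $p$-basic for some $p$. For a collection $\sC$ of sections, we write $\lim^c_{\sigma\in\sC}\pi_V^\sigma(X)$ for the subgroup of the ordinary limit formed by the families which depend continuously on $\sigma$ (Definition \ref{contdef}).

\begin{theorem}\label{limit}
Let $G$ be a compact Lie group, and let $\sC$ be a collection of sections closed under conjugation and passage to subsections. The following are equivalent:

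\textbf{(i)} The map $\rho:\pi_V^G(X)\rightarrow\lim^c_{\sigma\in\sC}\pi_V^\sigma(X)$ is bijective for all $X$ and $V$.

\textbf{(ii)} The map $\rho$ is injective for all $X$ and $V$.

\textbf{(iii)} $\sC$ contains every section $(L,K)$ for which $L/K$ is basic.
\end{theorem}

When $X$ is a ring spectrum, $\rho$ is multiplicative, so the formula also determines products. For finite $G$, continuity is automatic, and we obtain Theorem \ref{liu} with the localizations removed, together with a converse. In positive dimension one might expect the $p$-toral groups to replace the $p$-groups. Theorem \ref{limit} shows that they do not suffice: the group $S^1\times C_6$ is basic but is not $p$-toral for any $p$. They do suffice up to products of length $r+1$, with no finiteness assumption on the spectra (Theorem \ref{nilp}).
\bigskip

We now describe the closest earlier work. Localization at a prime of the Burnside ring of a compact Lie group is studied in \cite[V]{LMS} and \cite[XVII]{May}, following tom Dieck \cite{tD}. The idempotents are determined by Fausk and Oliver \cite{FO}. Section 2 and Lemma \ref{idempotent} are variations on that theory, and we use transfers as in Feshbach's stable element argument \cite{Fe1}. Barthel, Greenlees and Hausmann \cite[Proposition 6.15]{BGH} reduce the inclusions between Balmer primes to extensions of $p$-groups by abelian groups, through the same commutator subgroup as in Lemma \ref{block}. They ask whether $p$-toral groups are enough for that purpose. Our negative result concerns homotopy groups and does not bear on their question. They also prove an equivariant nilpotence theorem, which gives no uniform exponent.

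The formalism of descent and vanishing lines is due to Mathew \cite{Mat} and Mathew, Naumann and Noel \cite{MNN1,MNN2}, who apply it to families of subgroups of finite groups. Also for finite $G$, Burklund, Hausmann, Levy and Meier \cite{BHLM} use a product similar to $\Lambda$, formed from complex bordism on abelian $p$-sections, as a pro-descendable cover. Filtering by the size of subgroups is familiar from the rational theory \cite{BBG}, and approximating $p$-toral groups by finite $p$-groups is an idea from \cite{Fe2}.
\medskip

The main step towards Theorem \ref{main} is a splitting which need not come from idempotents of the Burnside ring of $G$. A $p$-local $G$-spectrum with finitely many types of geometric isotropy, \emph{all of the same rank}, splits as if $G$ were finite. For example, the Burnside ring of $S^1$ is $\Z$, but $(S^1/C_2)_+$ splits into two pieces at every odd prime. There are $r+1$ possible ranks, and each factor in part (a) eliminates one of them.

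\paragraph{Structure of the paper:}
In section 2, we will study the localization of a $G$-spectrum at a maximal ideal of the Burnside ring. In section 3, we will prove Theorem \ref{limit}. Section 4 contains the splitting and part (a) of the Main Theorem. Parts (b) and (c) are deduced in section 5, and part (d) is proved in section 6. An approximation lemma is postponed to Appendix A.

\paragraph{Notations:}
Subgroups are closed and $G$-spectra are genuine. A $G$-spectrum is \emph{finite} if it is compact, or equivalently dualizable. We write $S$ for the sphere spectrum, $D$ for duals, $\bigstar$ for a grading by virtual representations, and $a_U:S^0\rightarrow S^U$ for the Euler class of a representation $U$. The \emph{geometric isotropy} of $Y$ is $\cI(Y)=\{J\mid\Phi^JY\text{ is nonequivariantly nontrivial}\}$.

We write $W_GH=N_GH/H$, and $O^pH$ for the smallest open normal subgroup of $H$ of $p$-power index. Then $O^pO^pH=O^pH$. The group $H$ is \emph{$p$-toral} if $O^pH$ is a torus. A subgroup is \emph{cotoral} if it is normal and the quotient is a torus. The trivial group counts as a torus. Finally, $[H,H]$ is the closed commutator subgroup and $H^{ab}=H/[H,H]$.

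\section{Sections and the Burnside ring}

In this section, we attach to each subgroup $H$ and prime $p$ a $p$-basic section, and show that these sections detect $p$-local homotopy. Since $\pi_V^\sigma(X)=\pi_0^\sigma(S^{-V}\wedge X)$, we take $V=0$ in all proofs.

\subsection{Standard facts}

We use the following properties of compact Lie groups.
\smallskip

\textbf{(L1)} For $H,L\subset G$, the conjugates of $H$ inside $L$ form finitely many $L$-conjugacy classes. Equivalently, $(G/L)^H$ has finitely many $W_GH$-orbits \cite[II.5.7]{Bre}.

\textbf{(L2)} Only finitely many subgroups contain a given maximal torus.

\textbf{(L3)} Let $T$ be a maximal torus and let $P$ be the preimage in $N_GT$ of a Sylow $p$-subgroup of $W_GT$. Then $\chi(G/P)$ is prime to $p$. For a finite $p$-subgroup $Q$ we have $\chi((G/P)^Q)\equiv\chi(G/P)$ mod $p$, so $Q$ lies in a conjugate of $P$. We call $P$ a \emph{Sylow $p$-toral subgroup}.

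\textbf{(L4)} If $K\lhd L$ and $J\subset L$ does not contain $K$, then some irreducible $L$-representation $U$ has $U^K=0$ and $U^J\neq0$. This follows from the Peter--Weyl theorem, since $L^2(L/JK)\neq L^2(L/J)$.
\medskip

The functors $\Phi^J$ are symmetric monoidal, preserve colimits, and jointly detect equivalences. For $\sigma=(L,K)$ we have \cite[II.9]{LMS}
\begin{equation}\label{colimU}
\pi_0^\sigma(X)=\pi_0^L(X\wedge\tE\sF[K])=\colim_{U^K=0}\pi_0^L(X\wedge S^U),
\end{equation}
where $U$ runs through $L$-representations.

Let $A(G)=\pi_0^G(S)$ be the Burnside ring. The \emph{mark} $\varphi_J(b)\in\Z$ is the degree of $\Phi^Jb$, so that $\varphi_J([G/L])=\chi((G/L)^J)$. We recall from \cite[Chapter 5]{tD} and \cite[V.2, V.3]{LMS}:
\smallskip

\textbf{(B1)} An element of $A(G)$ is determined by its marks, and these take finitely many values.

\textbf{(B2)} Let $J\lhd J'$. Then $\varphi_J=\varphi_{J'}$ if $J'/J$ is a torus, and $\varphi_J\equiv\varphi_{J'}$ mod $p$ if $J'/J$ is a finite $p$-group.

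\textbf{(B3)} Every prime ideal is of the form $\ker\varphi_J$ or $q_G(J,p):=\varphi_J^{-1}(p\Z)$.
\smallskip

Notice that $\ker\varphi_J\subset q_G(J',p)$ forces $q_G(J,p)=q_G(J',p)$, because $q_G(J,p)=\ker\varphi_J+(p)$ is maximal.
\medskip

For the transfers $\tr_H^G:\pi_0^H(X)\rightarrow\pi_0^G(X)$ we refer to \cite[II.6, IV.6]{LMS} and \cite[Chapter 3]{Sch}.
\smallskip

\textbf{(T1)} We have $\tr_H^G(b\cdot\res_H^Gy)=\tr_H^G(b)\cdot y$ for $b\in A(H)$, and $\tr_H^G(1)=[G/H]$. If $W_GH$ is finite, then $\varphi_H(\tr_H^Gb)=|W_GH|\varphi_H(b)$.

\textbf{(T2)} (Double coset formula.) Given $H,L\subset G$, there are finitely many $g_i\in G$ and $n_i\in\Z$, independent of $X$, such that
$$\res_L^G\tr_H^Gy=\sum_in_i\tr_{L_i}^L\res_{L_i}(c_{g_i}y),\qquad L_i=L\cap g_iHg_i^{-1}.$$

\textbf{(T3)} (Wirthm\"uller isomorphism.) Let $Y$ be an $H$-spectrum and $\fm$ the tangent space of $G/H$ at $eH$. The collapse $H$-map $\kappa:G_+\wedge_HY\rightarrow Y\wedge S^\fm$ is adjoint to an equivalence $G_+\wedge_HY\simeq F_H(G_+,Y\wedge S^\fm)$. If $\eta:Y\rightarrow G_+\wedge_HY$ is the inclusion and $y\in\pi_0^H(Y)$, then $\kappa_*\res_H^G\tr_H^G(\eta_*y)=a_\fm y$, by the definition of the transfer.

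\begin{definition}
We call $(L',K')$ a \textbf{subsection} of $(L,K)$ if $K\subset K'\subset L'\subset L$. A collection $\sC$ of sections is \textbf{closed} if it is closed under conjugation and subsections. A family $(x_\sigma)\in\prod_{\sigma\in\sC}\pi_0^\sigma(X)$ is \textbf{compatible} if it is invariant under conjugation and $x_\sigma$ maps to $x_\tau$ for every subsection $\tau$ of $\sigma$. We say that $(L,K)$ \textbf{lies in} $H$ if $L\subset H$.
\end{definition}

\begin{lemma}\label{transfer}
Let $(x_\sigma)$ be a compatible family on a closed collection $\sC$. Let $b\in A(H)$ and $y\in\pi_0^H(X)$ satisfy $y_\tau=b\,x_\tau$ for all $\tau\in\sC$ lying in $H$. Then $(\tr_H^Gy)_\sigma=\tr_H^G(b)\,x_\sigma$ for all $\sigma\in\sC$. The same holds with an integer inverted.
\end{lemma}

\paragraph{Proof:} Let $\sigma=(L,K)$ and work with the $L$-spectrum $X\wedge\tE\sF[K]$. By (T2) and (T1), the two sides are
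$$\sum_in_i\tr_{L_i}^L\res_{L_i}(c_{g_i}y)\quad\text{and}\quad\sum_in_i\tr_{L_i}^L\big(\res_{L_i}(c_{g_i}b)\cdot\res_{L_i}x_\sigma\big).$$
If $K\not\subset L_i$, the spectrum is $L_i$-contractible and both $i$th terms vanish. Otherwise $(L_i,K)$ belongs to $\sC$ and its conjugate by $g_i^{-1}$ lies in $H$, so the $i$th terms agree by hypothesis. $\Box$

\subsection{The section attached to a maximal ideal}

\begin{lemma}\label{cotoral}
If $N$ is cotoral in $N'$, then $[N,N]=[N',N']$. Consequently, being cotoral is a transitive relation.
\end{lemma}

\paragraph{Proof:} The group $\Gamma=N'/[N,N]$ is generated by $N^{ab}$ and its identity component $\Gamma_0$. The latter is compact, connected and solvable, hence a torus. It acts trivially on the discrete character group of $N^{ab}$, so it centralizes $N^{ab}$. Thus $\Gamma$ is abelian. If moreover $N'$ is cotoral in $N''$, then $N\supset[N'',N'']$, so $N$ is normal in $N''$ with connected abelian quotient. $\Box$

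\begin{lemma}\label{hull}
Every $J\subset G$ is contained in a subgroup $H$ such that

\textbf{(a)} $O^pJ$ is cotoral in $O^pH$;

\textbf{(b)} $W_G(O^pH)$ is finite, and $H/O^pH$ is a Sylow $p$-subgroup of it.

\noindent For such an $H$ we have $q_G(J,p)=q_G(H,p)$, and $W_GH$ is finite of order prime to $p$.
\end{lemma}

\paragraph{Proof:} Put $J_0=J$. Given $J_i$, use (L3) to choose a Sylow $p$-toral subgroup of $W_G(O^pJ_i)$ containing $J_i/O^pJ_i$, and let $J_{i+1}$ be its preimage. Let $N\subset J_{i+1}$ be the preimage of its maximal torus. Since $\pi_0(O^pJ_i)$ surjects onto $\pi_0N$, we have $O^pJ_{i+1}=N$. So $O^pJ_i$ is cotoral in $O^pJ_{i+1}$, and the dimension increases unless $W_G(O^pJ_i)$ is finite. Once this Weyl group is finite, $H=J_{i+1}$ satisfies (a) and (b).

The equality of ideals follows from (B2). Since $O^pH$ is characteristic in $H$, the group $W_GH$ is the Weyl group of a Sylow $p$-subgroup of $W_G(O^pH)$. $\Box$

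\begin{definition}
Let $B_p(H)$ be the set of subgroups $J\subset H$ with $q_H(J,p)=q_H(H,p)$. Let $K_pH\lhd H$ be the intersection of its members.
\end{definition}

\begin{lemma}\label{block}
Write $R=O^pH$.

\textbf{(a)} A subgroup $J\subset H$ belongs to $B_p(H)$ if and only if $O^pJ$ is cotoral in $R$.

\textbf{(b)} $K_pH$ is the intersection of the cotoral subgroups of $R$. It equals $R$ if $R^{ab}$ is finite, and $[R,R]$ otherwise. In particular, $H/K_pH$ is $p$-basic.

\textbf{(c)} If $K\lhd H$ and $H/K$ is $p$-basic, then $K_pH\subset K$.
\end{lemma}

\paragraph{Proof:} (a) One direction is (B2). Conversely, let $J\in B_p(H)$. Apply Lemma \ref{hull} inside $H$ to get $H'\in B_p(H)$. Then $\varphi_H([H/H'])\equiv\varphi_{H'}([H/H'])=|W_HH'|\not\equiv0$ mod $p$. So $H/H'$ has an $H$-fixed point, and $H'=H$.

(b) Every cotoral subgroup of $R$ belongs to $B_p(H)$ by (B2), and every member of $B_p(H)$ contains one by (a). If $R^{ab}$ is finite, then $R$ is the only one. Otherwise the characters of infinite order generate the character group of $R^{ab}$. Their kernels are cotoral and intersect in $[R,R]$.

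(c) If $H/K$ is a finite $p$-group, then $K\supset R$. Otherwise $RK/K=O^p(H/K)$ is abelian of positive dimension. Then $R^{ab}$ is infinite and $K\supset[R,R]$. $\Box$

\subsection{Localization and detection}

Let $Y$ be an $H$-spectrum and $q=q_H(H,p)$. Let $Y_q$ be the telescope which inverts all $b\in A(H)\setminus q$. If $J\notin B_p(H)$, then $\ker\varphi_J\not\subset q$, so one of these elements acts as zero on $\Phi^JY$. Hence
\begin{equation}\label{isoblock}
\cI(Y_q)\subset\cI(Y)\cap B_p(H).
\end{equation}
All members of $B_p(H)$ contain $K_pH$. Thus $Y_q\simeq Y_q\wedge\tE\sF[K_pH]$, and
\begin{equation}\label{stalk}
\pi_0^H(Y)_q\cong\pi_0^{(H,K_pH)}(Y)_q.
\end{equation}

\begin{proposition}\label{detect}
Let $y\in\pi_0^G(X)$. Suppose that for every $H\subset G$, the class $y_{(H,K_pH)}$ vanishes after localization at $q_H(H,p)$. Then $y=0$ in $\pi_0^G(X)_{(p)}$.
\end{proposition}

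\paragraph{Proof:} By (B3) and Lemma \ref{hull}, every maximal ideal of $A(G)_{(p)}$ is given by some $q_G(H,p)$ with $W_GH$ finite of order prime to $p$. By \eqref{stalk}, some $b\notin q_H(H,p)$ annihilates $\res_H^Gy$. By (T1), $\tr_H^Gb$ annihilates $y$ and lies outside $q_G(H,p)$. So the annihilator of $y$ in $A(G)_{(p)}$ is the unit ideal. $\Box$

\section{The limit formula}

In this section, we prove Theorem \ref{limit}. Fix a closed collection $\sC$.

\subsection{Continuous families}

By \eqref{colimU}, a class in $\pi_0^{(L,K)}(X)$ is represented by some $f\in\pi_0^L(X\wedge S^U)$ with $U^K=0$. Let $\tau=(L',K')$ be any section with $L'\subset L$ and $U^{K'}=0$. Then $a_U$ identifies $\pi_0^\tau(X)$ with $\pi_0^\tau(X\wedge S^U)$, so $f$ gives a class $f_\tau\in\pi_0^\tau(X)$. We regard these $\tau$ as a neighborhood of $(L,K)$, which shrinks as $U$ grows. Two representatives of the same class agree on some neighborhood.

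\begin{definition}\label{contdef}
A compatible family $(x_\sigma)_{\sigma\in\sC}$ is \textbf{continuous} if every $x_{(L,K)}$ has a representative $f\in\pi_0^L(X\wedge S^U)$ such that $x_\tau=f_\tau$ for all $\tau=(L',K')\in\sC$ with $L'\subset L$ and $U^{K'}=0$. These families form the group $\lim^c_{\sigma\in\sC}\pi_0^\sigma(X)$.
\end{definition}

A class in $\pi_0^G(X)$ gives a continuous family, with $U=0$. This defines $\rho$. If $L$ is finite, the condition at $(L,K)$ is automatic: we let $U$ contain all irreducible representations without $K$-fixed vectors, and then by (L4) the neighborhood consists of subsections of $(L,K)$.

Clearly (i) implies (ii) in Theorem \ref{limit}. We prove the other two implications separately.

\subsection{Basic sections are sufficient}

We need to know that $K_\ell J$ varies continuously with both the subgroup $J$ and the prime $\ell$.

\begin{lemma}\label{idempotent}
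Let $U$ be an $H$-representation with $U^{K_pH}=0$. There are an integer $m$ prime to $p$ and an idempotent $e\in A(H)[1/m]$ with $\varphi_H(e)=1$, such that $U^{K_\ell J}=0$ whenever $\varphi_J(e)=1$ and $\ell$ is a prime not dividing $m$.
\end{lemma}

\paragraph{Proof:} First notice that a compact Lie group $N$ has infinite abelianization if and only if it fixes a nonzero vector in its Lie algebra. Indeed, the derivative of a character of infinite order is a nonzero invariant functional. Conversely, a fixed vector gives a central circle. If this circle acts nontrivially on an irreducible complex representation, the determinant is a character of infinite order.

Let $R=O^pH$, and let $\mathfrak h$ be the adjoint representation of $H$. Consider the compact $H$-manifold
$$Z=\begin{cases}
\text{the unit sphere of }U\oplus\mathfrak h,&\text{if }R^{ab}\text{ is finite},\\
\text{the projective space of }U\otimes\C,&\text{otherwise}.
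\end{cases}$$
We claim that $Z^J=\emptyset$ for $J\in B_p(H)$. In the first case $J\supset R=K_pH$ and $U^R=\mathfrak h^R=0$. In the second case $[J,J]\supset[R,R]=K_pH$ by Lemmas \ref{cotoral} and \ref{block}, while $[J,J]$ acts trivially on any $J$-invariant line.

By \eqref{isoblock}, the finite spectrum $\Sigma^\infty Z_+$ becomes trivial at $q_H(H,p)$. So some $c\notin q_H(H,p)$ acts on it as zero. Looking at $H_0(Z^J;\Z)$, we get $\varphi_J(c)=0$ whenever $Z^J\neq\emptyset$.

Let $F(t)$ be the product of the $t-n$ over the distinct marks $n$ of $c$ which are divisible by $p$. Let $F'(t)$ be the product over the remaining marks. Then $F(c)F'(c)=0$ by (B1), and the resultant $m$ of $F$ and $F'$ is prime to $p$. The Chinese remainder theorem gives an idempotent $e\in A(H)[1/m]$ with $\varphi_J(e)=1$ exactly when $p\nmid\varphi_J(c)$. In particular $\varphi_H(e)=1$.

Now let $\varphi_J(e)=1$, $\ell\nmid m$ and $N=O^\ell J$. By (B2), $\varphi_N(e)=1$, so $Z^N=\emptyset$. In the first case $\mathfrak h^N=0$, so $N^{ab}$ is finite and $K_\ell J=N$; moreover $U^N=0$. In the second case $U^{[N,N]}=0$, since otherwise $N^{ab}$ would preserve a line in $(U\otimes\C)^{[N,N]}$; moreover $K_\ell J\supset[N,N]$. $\Box$

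\paragraph{Proof of Theorem \ref{limit}, (iii)$\Rightarrow$(i):} By Lemma \ref{block}, $\sC$ contains all sections $(H,K_pH)$. So $\rho$ is injective for every $X$, by Proposition \ref{detect}. Let $x=(x_\sigma)$ be a continuous family. We lift it in three steps.
\medskip

\textbf{Step 1:} For every $H$ and $p$, there are an integer $m$ prime to $p$, an element $e\in A(H)[1/m]$ with $\varphi_H(e)=1$, and $y\in\pi_0^H(X)[1/m]$, such that $y_\tau=e\,x_\tau$ in $\pi_0^\tau(X)[1/m]$ for all $\tau\in\sC$ lying in $H$.
\smallskip

Choose $U$ and $f$ for $(H,K_pH)$ as in Definition \ref{contdef}. Then choose $m$ and $e$ by Lemma \ref{idempotent}, and let $eX$ be the corresponding summand of the $H$-spectrum $X[1/m]$. Every $J\in\cI(eX)$ has $U^J=0$, so $a_U:eX\rightarrow eX\wedge S^U$ is an equivalence. Define $y\in\pi_0^H(eX)$ by $a_Uy=ef$. The classes $w_\tau=y_\tau-e\,x_\tau\in\pi_0^\tau(eX)$ are compatible with passage to subsections, and $w_{(L,K)}=0$ whenever $U^K=0$.

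Fix any $\tau=(L,K)\in\sC$ lying in $H$. View $w_\tau$ as an element of $\pi_0^L(X')$, where $X'=eX\wedge\tE\sF[K]$. This group is a $\Z[1/m]$-module. By Proposition \ref{detect}, it suffices to show that the image of $w_\tau$ in $\pi_0^{(J,K_\ell J)}(X')$ vanishes at $q_J(J,\ell)$, for all $J\subset L$ and $\ell\nmid m$. There are three cases.

If $K\not\subset J$, then $X'$ is $J$-contractible.

If $\varphi_J(e)=0$, then $1-e$ annihilates the class and becomes a unit in the localization.

Otherwise the image is $w_{(J,K\cdot K_\ell J)}$, since $\tE\sF[K]\wedge\tE\sF[K_\ell J]\simeq\tE\sF[K\cdot K_\ell J]$ as $J$-spaces. It vanishes because $U^{K_\ell J}=0$.
\medskip

\textbf{Step 2:} For every $p$, there are an integer $m_p$ prime to $p$ and $y_p\in\pi_0^G(X)[1/m_p]$ with $(y_p)_\sigma=x_\sigma$ in $\pi_0^\sigma(X)[1/m_p]$ for all $\sigma\in\sC$.
\smallskip

Apply Step 1 to the subgroups $H$ with $W_GH$ finite of order prime to $p$. By Lemma \ref{transfer}, $\tr_H^Gy$ lifts $\tr_H^G(e)\,x$ after inverting $m$. By (T1), $\tr_H^Ge$ lies outside the maximal ideal $q_G(H,p)$. So finitely many of the elements $\tr_H^Ge$ generate the unit ideal of $A(G)_{(p)}$, and hence that of $A(G)[1/m_p]$ for a suitable $m_p$. Take the corresponding linear combination of the classes $\tr_H^Gy$.
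\medskip

\textbf{Step 3:} Finitely many of the $m_p$ generate the unit ideal of $\Z$. The classes $y_p$ and $y_{p'}$ agree after inverting $m_pm_{p'}$, because $\rho$ is injective for $X[1/m_pm_{p'}]$. So they glue to a class $y\in\pi_0^G(X)$. Each $y_\sigma-x_\sigma$ vanishes after inverting any one of these $m_p$, hence is zero. $\Box$

\subsection{Basic sections are necessary}

We use the following form of the Borsuk--Ulam theorem for tori.

\begin{lemma}\label{borsuk}
Let $T$ be a torus, and let $U,U'$ be $T$-representations with $(U')^T=0$ and $\dim U>\dim U'$. Then every composite $\gamma:S\rightarrow S^{U'-U}\xrightarrow{a_U}S^{U'}$ of $T$-maps has degree $0$ on geometric $T$-fixed points.
\end{lemma}

\paragraph{Proof:} The rational Borel cohomology of $S^{U'-U}$ is generated over $H^*(BT;\Q)$ by a Thom class of negative degree. So $\gamma$ induces zero in Borel cohomology. Let $d$ be the degree of $\Phi^T\gamma$. By \eqref{colimU}, we have $a_{U''}(\gamma-d\,a_{U'})=0$ for some $U''$ with $(U'')^T=0$. Hence $d$ annihilates the cohomological Euler class of $U'\oplus U''$. This class is a product of nonzero linear forms in $H^*(BT;\Q)$, so $d=0$. $\Box$

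\paragraph{Proof of Theorem \ref{limit}, (ii)$\Rightarrow$(iii):} Suppose that $(L_0,K_0)\notin\sC$ and $L_0/K_0$ is $p$-basic. Choose $H\supset L_0$ by Lemma \ref{hull} and put $R=O^pH$. By Lemmas \ref{cotoral} and \ref{block}, $K_pH\subset K_pL_0\subset K_0$. So $(L_0,K_0)$ is a subsection of $(H,K_pH)$, and the latter is not in $\sC$.

Let $\sigma=(L,K)\in\sC$, and let $H'\subset L$ be conjugate to $H$. Since $\sC$ is closed, $K\not\subset K_pH'$. So some cotoral subgroup $J$ of $O^pH'$ does not contain $K$. By (L1) and (L4), we can choose an $L$-representation $U_\sigma$ with $U_\sigma^K=0$ and the following property:
\begin{equation}\label{bigU}
\text{for every such }H'\text{, some cotoral }J\subset O^pH'\text{ has }\dim U_\sigma^J>\dim G.
\end{equation}
Let $C_\sigma=G_+\wedge_LS^{-U_\sigma}$, and let $\epsilon_\sigma:C_\sigma\rightarrow S$ be adjoint to $a_{U_\sigma}$. Form the cofiber sequence
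$$\bigvee_{\sigma\in\sC}C_\sigma\rightarrow S\xrightarrow{x}X.$$
Then $a_{U_\sigma}\res_L^Gx=0$, so $\rho(x)=0$. If $x=0$, then $1\in A(G)$ is a finite sum of composites $u=\epsilon_\sigma\circ s$ with $s:S\rightarrow C_\sigma$. We will show that $p$ divides $\varphi_H(u)$ for every such composite. It follows that $x\neq0$, so (ii) fails.
\medskip

The spectrum $C_\sigma$ is the Thom spectrum of the negative of the bundle $G\times_LU_\sigma$ over $G/L$. For $z\in G/L$, write $U_z$ for the fiber of this bundle and $\fm_z$ for the tangent space. Since $W_GR$ is finite, $(G/L)^R$ is finite by (L1). So $\fm_z^R=0$ for $z\in(G/L)^R$, and
$$\Phi^RC_\sigma\simeq\bigvee_{z\in(G/L)^R}S^{-U_z^R}.$$
Thus $\varphi_R(u)=\sum_zd_z$, where $d_z$ is the degree of the part of $\Phi^Ru$ passing through the summand indexed by $z$. Since $s$ and $\epsilon_\sigma$ are equivariant, $d_z$ is constant on the orbits of the $p$-group $H/R$. Therefore
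$$\varphi_H(u)\equiv\varphi_R(u)\equiv\sum_{z\in(G/L)^H}d_z\pmod p.$$
Fix $z\in(G/L)^H$. The collapse map $C_\sigma\rightarrow S^{\fm_z-U_z}$ at $z$ induces on $\Phi^R$ the projection onto the summand indexed by $z$. So $d_z$ is the degree on $\Phi^R$ of
$$S\xrightarrow{s}C_\sigma\rightarrow S^{\fm_z-U_z}\xrightarrow{a_{U_z}}S^{\fm_z}.$$
By \eqref{bigU}, some cotoral $J\subset R$ has $\dim U_z^J>\dim\fm_z^J$. Apply $\Phi^J$ and then Lemma \ref{borsuk} for the torus $R/J$. We get $d_z=0$. $\Box$

\subsection{An example}

Continuity cannot be dropped from Theorem \ref{limit}. Let $G=T\rtimes C_6$, where $C_6$ acts faithfully on a $2$-dimensional torus $T$, and let $\sC$ consist of all subsections of basic sections. Write $T[n]$ for the $n$-torsion of $T$ and put $H_n=T[n]\rtimes C_6$. These subgroups are finite with finite Weyl groups. So there are idempotents $e_n\in A(G)\otimes\Q$ whose marks are supported exactly on the conjugates of $H_n$ \cite[Chapter 5]{tD}. For $X=\bigvee_ne_nS_\Q$ we have $\pi_0^G(X)=\bigoplus_n\Q e_n$.

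The class $(e_n)_{(L,K)}$ vanishes unless a conjugate of $H_n$ lies between $K$ and $L$. If this happens for infinitely many $n$, then $L=G$ and $K$ is finite. Such a section is not in $\sC$, because a $p$-basic group acts on its Lie algebra through a $p$-group. Hence $\sum_ne_n$ defines a compatible family on $\sC$. It is nonzero on every section $(H_n,H_n)$, so it does not come from $\pi_0^G(X)$.

\section{Splitting at constant rank}

We will prove the following theorem, which contains Theorem \ref{main}(a).

\begin{theorem}\label{nilp}
Let $G$ have rank $r$, and let $x_i\in\pi_0^G(X_i)$ for $0\leq i\leq r$. Assume that for each $i$, one of the following holds:

\textbf{(1)} $x_i$ vanishes on all sections $(L,K)$ such that $L/K$ is $p$-toral for some $p$;

\textbf{(2)} $X_i$ is finite and $x_i$ vanishes on all sections in $\sP$.

\noindent Then $x_0x_1\cdots x_r=0$.
\end{theorem}

\subsection{The splitting}

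\begin{theorem}\label{split}
Let $Y$ be a $p$-local $G$-spectrum such that $\cI(Y)$ consists of finitely many conjugacy classes, all of the same rank. Then there is a finite decomposition
$$Y\simeq\bigvee_NY_N,\qquad\cI(Y_N)=\{J\in\cI(Y)\mid O^pJ\text{ is conjugate to }N\},$$
where $N$ runs through the groups $O^pJ$, $J\in\cI(Y)$, up to conjugacy.

The geometric isotropy of the $W_GN$-spectrum $\Phi^NY_N$ consists of finite $p$-groups. If $P$ is a Sylow $p$-toral subgroup of $W_GN$, then the natural map $\pi_0^G(Y_N)\rightarrow\pi_0^P(\Phi^NY_N)$ is injective.
\end{theorem}

The hypothesis on ranks enters through the next lemma.

\begin{lemma}\label{orth}
Let $J,J'\subset G$ have the same rank, with $O^pJ$ not conjugate to $O^pJ'$. Let $Y$ and $Y'$ be $p$-local $G$-spectra whose geometric isotropy is the conjugacy class of $J$ and of $J'$, respectively. Then $[Y,Y']_*^G=0$.
\end{lemma}

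\paragraph{Proof:} We have $Y\simeq Y\wedge E\sF_+$, where $\sF$ is the family of subgroups subconjugate to $J$. By the cell filtration of $E\sF$, it suffices to show that $[Y,Y']_*^{J''}=0$ for all $J''\subset J$. If $J''\neq J$, then $Y$ is $J''$-contractible. So let $J''=J$.

By (L1), the $G$-conjugates of $J'$ inside $J$ form finitely many $J$-classes. If there are none, then $Y'$ is $J$-contractible. Otherwise let $J_1,\dots,J_k$ be representatives. A cotoral subgroup of the same rank is the whole group. So by Lemma \ref{block}(a), no $J_i$ belongs to $B_p(J)$, and $\ker\varphi_J\not\subset q_J(J_i,p)$. By prime avoidance, there is $b\in A(J)$ with $\varphi_J(b)=0$ and all $\varphi_{J_i}(b)$ prime to $p$.

The element $b$ acts on the $J$-spectrum $Y'$ as an equivalence, as we see on geometric fixed points. On the $J$-spectrum $Y\simeq Y\wedge\tE\sF[J]$ it acts through $\pi_0^J(\tE\sF[J])=\Z$, hence as $\varphi_J(b)=0$. So it acts on $[Y,Y']_*^J$ both invertibly and as zero. $\Box$

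\paragraph{Proof of Theorem \ref{split}:} We proceed in three steps.
\medskip

\textbf{Step 1:} The decomposition.
\smallskip

Let $\mathcal T_N$ be the class of $p$-local $G$-spectra whose geometric isotropy lies in the set claimed for $Y_N$. A spectrum with finitely many classes of geometric isotropy has a finite filtration in which each layer has just one of these classes. To construct it, smash with $E\sF_+\rightarrow S^0\rightarrow\tE\sF$ for the family $\sF$ generated by a minimal class, and repeat. So Lemma \ref{orth} shows that there are no nonzero graded maps between $\mathcal T_N$ and $\mathcal T_{N'}$ for non-conjugate $N,N'$. Hence the wedges $\bigvee_NY_N$ with $Y_N\in\mathcal T_N$ are closed under extensions. They include the layers of $Y$, and therefore $Y$ itself.

We also record an observation. Suppose that $J\in\cI(Y_N)$ contains a conjugate $N'$ of $N$. Since $O^pN'=N'$, we have $N'\subset O^pJ$. These two groups are conjugate, so
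\begin{equation}\label{uniqueN}
N'=O^pJ.
\end{equation}
In particular, the geometric isotropy of $\Phi^NY_N$ consists of finite $p$-groups $J/N$.
\medskip

\textbf{Step 2:} Let $\nu=(N_GN,N)$ and $W=W_GN$. Then $\pi_0^G(Y_N)\rightarrow\pi_0^\nu(Y_N)=\pi_0^W(\Phi^NY_N)$ is bijective.
\smallskip

It suffices to show that the unit $S\rightarrow\Lambda_\nu$ is an equivalence on $\Phi^J$ when $J\in\cI(Y_N)$ and $O^pJ=N$. Let $\fm$ be the tangent space of $G/N_GN$ at the identity coset. The $N$-fixed part of the Lie algebra of $G$ is the Lie algebra of the centralizer of $N$, so $\fm^N=0$. By (T3),
$$\Lambda_\nu\simeq G_+\wedge_{N_GN}(S^{-\fm}\wedge\tE\sF[N])\simeq\Sigma^\infty G_+\wedge_{N_GN}\tE\sF[N].$$
The $J$-fixed points of $G/N_GN$ are the conjugates $N'$ of $N$ which are normalized by $J$. Over $N'$, the $J$-fixed part of the fiber is $S^0$ if $N'\subset J$, and is contractible otherwise. By \eqref{uniqueN}, the first case occurs only for $N'=N$, which is an isolated fixed point because $\fm^N=0$. So the ring spectrum $\Phi^J\Lambda_\nu$ is additively a sphere, and its unit is an equivalence.
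\medskip

\textbf{Step 3:} By (L3), the marks of $[W/P]$ at finite $p$-subgroups are prime to $p$. So $[W/P]$ acts on $\Phi^NY_N$ as an equivalence. By (T1), $\res_P^W$ is injective on $\pi_0^W(\Phi^NY_N)$. $\Box$
\bigskip

To pass from $P$ to its finite subgroups, we use the following lemma, which is proved in Appendix A.

\begin{lemma}\label{approx}
Let $P$ be $p$-toral. Let $Y$ be a retract of the $p$-localization of a finite $P$-spectrum, and assume that $\cI(Y)$ consists of finite $p$-groups. If $y\in\pi_0^P(Y)$ restricts to zero on every finite $p$-subgroup, then $y=0$.
\end{lemma}

\subsection{Induction on the rank}

Let $\sF_d$ be the family of subgroups of rank at most $d$. Thus $E\sF_r$ is a point and $E\sF_{-1}$ is empty.

\begin{proposition}\label{layer}
Let $x\in\pi_0^G(X)$ satisfy (1) or (2) of Theorem \ref{nilp}. Let $C$ be a finite $G$-CW complex with isotropy groups in $\sF_d$. Then the map $\Sigma^\infty C_+\rightarrow X\wedge C_+\wedge\tE\sF_{d-1}$ induced by $x$ is null.
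\end{proposition}

\paragraph{Proof:} The map is adjoint to the product $y$ of $x$ with a class in $\pi_0^G(DC_+\wedge C_+\wedge\tE\sF_{d-1})$. So $y$ vanishes on every section on which $x$ does. It suffices to show that, for each prime $p$, it vanishes in the homotopy of
$$Y=(X\wedge DC_+\wedge C_+\wedge\tE\sF_{d-1})_{(p)}.$$
Any $J\in\cI(Y)$ has rank at least $d$ and fixes a point of $C$. So it has rank $d$, and has maximal rank in an isotropy group of $C$. By (L2), there are finitely many conjugacy classes of such $J$, and Theorem \ref{split} applies. Let $y_N\in\pi_0^P(\Phi^NY_N)$ be the image of $y$, where $P$ is a Sylow $p$-toral subgroup of $W_GN$. We have to show that $y_N=0$ for each $N$.

In case (1) this is immediate, since $P$ is a $p$-toral subquotient. In case (2), $y_N$ restricts to zero on all finite $p$-subgroups of $P$. Since $N$ has rank $d$, we have $\Phi^N\tE\sF_{d-1}\simeq S$ as a $W_GN$-spectrum. So $\Phi^NY$ is the $p$-localization of a finite spectrum, and Lemma \ref{approx} applies to its retract $\Phi^NY_N$. $\Box$

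\paragraph{Proof of Theorem \ref{nilp}:} We show by descending induction on $d$ that $x_{d+1}\cdots x_r$ lifts to $X_{d+1}\wedge\dots\wedge X_r\wedge(E\sF_d)_+$. For $d=r$ the product is empty and there is nothing to prove.

Assume the claim for some $d\geq0$. Since $S$ is compact, the lift factors through a map $z:S\rightarrow X_{d+1}\wedge\dots\wedge X_r\wedge C_+$, for a finite subcomplex $C\subset E\sF_d$. By Proposition \ref{layer}, $x_dz$ vanishes after smashing with $\tE\sF_{d-1}$. So it lifts to $X_d\wedge\dots\wedge X_r\wedge C_+\wedge(E\sF_{d-1})_+$. Collapsing $C$ to a point gives the claim for $d-1$.

For $d=-1$, the claim says that $x_0\cdots x_r$ factors through the trivial spectrum. $\Box$

\section{Descent to finite $p$-groups}

In this section, we deduce parts (b) and (c) of Theorem \ref{main}. Let $\iota:I\rightarrow S$ be the fiber of the unit $S\rightarrow\Lambda$.

\begin{proposition}\label{phantom}
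For every $G$-spectrum $X$, the map $\iota^{\wedge(r+1)}\wedge X$ induces zero on $\pi_0^G$.
\end{proposition}

\paragraph{Proof:} Write $I$ as a filtered colimit of finite $G$-spectra. Any class in $\pi_0^G(I^{\wedge(r+1)}\wedge X)$ then comes from $C^{\wedge(r+1)}\wedge X$, for some map $c:C\rightarrow I$ with $C$ finite. Let $x\in\pi_0^G(DC)$ be dual to $\iota c$. Its image in $\pi_0^G(DC\wedge\Lambda)=[C,\Lambda]^G$ is zero, so $x$ vanishes on $\sP$. By Theorem \ref{nilp}, $x^{r+1}=0$. Dually, $(\iota c)^{\wedge(r+1)}=0$. $\Box$

\paragraph{Proof of Theorem \ref{main}(b):} Consider the $\Lambda$-based Adams tower $X_s=I^{\wedge s}\wedge X$, $s\geq0$. Its spectral sequence agrees from $E_2$ on with that of the cosimplicial object $X\wedge\Lambda^{\wedge\bullet+1}$ \cite[Section 2]{MNN1}. Write $D^s=\pi_*^G(X_s)$, and let
$$D^{s+1}\xrightarrow{i}D^s\xrightarrow{j}E_1^s\xrightarrow{k}D^{s+1}$$
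be the exact couple. Then
$$E_n^s=k^{-1}\big(\operatorname{im}(D^{s+n}\rightarrow D^{s+1})\big)\big/\,j\big(\ker(D^s\rightarrow D^{\max(s-n+1,0)})\big).$$
By Proposition \ref{phantom}, $i^{r+1}=0$. So for $n\geq r+2$, the numerator is $j(D^s)$ and the denominator is $j(\ker(D^s\rightarrow D^0))$. Hence $E_n^s\cong F^s/F^{s+1}$, where $F^s$ is the image of $D^s$ in $D^0=\pi_*^G(X)$. Finally, $F^{r+1}=0$. $\Box$

\paragraph{Proof of Theorem \ref{main}(c):} A map is \emph{phantom} if its composite with every map from a finite spectrum is null. Replacing $X$ by $DC\wedge X$ in Proposition \ref{phantom} shows that $\iota^{\wedge(r+1)}\wedge X$ is phantom for all $X$. Thus $\iota^{\wedge(2r+2)}$ is a composite of two phantom maps.

Such a composite vanishes in any compactly generated triangulated category whose compact objects form an essentially countable category; see \cite{Nee} and \cite[Sections 4.1, 4.2]{HPS}. This applies to $G$-spectra, since $G$ has countably many conjugacy classes of subgroups and the groups of stable maps between orbits are countable. So $\iota^{\wedge(2r+2)}$ is null.

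By \cite[Section 3.3]{Mat}, a commutative algebra is descendable exactly when some smash power of the fiber of its unit maps trivially to the unit, and descendability implies the stated equivalence of categories. $\Box$

\begin{remark}
We do not claim that the exponent $2r+2$ in this proof is optimal. On the other hand, no finite $p$-group can be omitted from the Main Theorem, even if longer products are allowed. Let $G$ be a nontrivial finite $p$-group, and remove $(G,1)$ from $\sP$. If (a) still held with some fixed number of factors, the proof above would show that the smaller algebra is descendable. Smashing with $EG_+$, we would find $EG_+$, and hence $F(EG_+,S)$, in the thick ideal generated by the orbits $G/L_+$ with $L\neq G$. This is false by the computation of the derived defect base of the Borel sphere in \cite{MNN2}.
\end{remark}

\section{Optimality of the bound}

In this section, we prove Theorem \ref{main}(d). The case $r=0$ is trivial, so let $r\geq1$. We construct a class for the circle, multiply $r$ copies of it on a torus, and then transfer to $G$.

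\subsection{The circle}

Let $\T$ be the circle group and $\alpha$ the complex character $z\mapsto z^2$, whose unit sphere is $\T/C_2$. Let $M$ be the mod $3$ Moore spectrum with trivial action. Let $\xi:(\T/C_2)_+\rightarrow S\rightarrow M$ correspond to the free orbit $[C_2/1]\in A(C_2)$. Define $x\in\pi_0^\T(S^{1-\alpha}\wedge M)$ by the composite
$$S^\alpha\rightarrow\Sigma(\T/C_2)_+\xrightarrow{\Sigma\xi}\Sigma M.$$

\begin{lemma}\label{circle}
The class $x$ vanishes on every section $(L,K)$ of $\T$ with $L/K$ finite.
\end{lemma}

\paragraph{Proof:} Since $M$ is $3$-local, Proposition \ref{detect} for the group $L/K$ reduces us to the case where $L/K$ is a $3$-group.

If $K\not\subset C_2$, then $(\T/C_2)^K$ is empty. If $K=C_2$, then $\Phi^K\xi$ is a map from a free orbit classified by $\varphi_{C_2}([C_2/1])=0$. In both cases $\Phi^K\xi=0$.

If $K=1$, then $L$ has odd order. So $\T/C_2$ is a free $L$-CW complex with one orbit of $0$-cells and one of $1$-cells. Since $\pi_1M=0$, restriction to a point embeds $[(\T/C_2)_+,M]^L$ in $\pi_0M$. Hence $\xi$ is $L$-homotopic to $(\T/C_2)_+\rightarrow S\xrightarrow{2}M$. The cofiber sequence $(\T/C_2)_+\rightarrow S^0\rightarrow S^\alpha$ now gives $\res_Lx=0$. $\Box$
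\bigskip

Vanishing on $\sP$ is preserved by pullback along any homomorphism $f$. Indeed, $f(L)/f(K)$ is a quotient of $L/K$. Moreover, if $a_U$ annihilates the restriction of a class to $f(L)$ and $U^{f(K)}=0$, then $a_{f^*U}$ annihilates its pullback to $L$ and $(f^*U)^K=0$.

\subsection{Tori}

Let $T=\T_1\times\dots\times\T_r$ be a product of circles. Let $\alpha_i$ and $x_i$ be the pullbacks of $\alpha$ and $x$ along the $i$th projection. Each $x_i$ vanishes on $\sP$.

\begin{lemma}\label{torus}
The product $x_1\cdots x_r$ is nonzero.
\end{lemma}

\paragraph{Proof:} Put $U=\alpha_1\oplus\dots\oplus\alpha_r$, $M'=M^{\wedge r}$, $E=C_2^r\subset T$ and $E_i=E\cdot\T_i$. Give $S^U$ the product $T$-CW structure. It has one top cell $T/E\times D^r$, and its cells of the next lower dimension are the $T/E_i\times D^{r-1}$. Up to sign, our product is the image of the free orbit $[E/1]$ under
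$$A(E)/3=[\Sigma^r(T/E)_+,\Sigma^rM']^T\rightarrow[S^U,\Sigma^rM']^T.$$
Since $M'$ is connective, the kernel of this map consists of the cellular coboundaries. That is, it is the sum of the images of the restrictions $A(E_i)/3\rightarrow A(E)/3$.

For $\Omega\subset\{1,\dots,r\}$, let $C_2^\Omega\subset E$ be the corresponding coordinate subgroup. Define
$$\lambda:A(E)/3\rightarrow\Z/3,\qquad\lambda(b)=\sum_\Omega(-1)^{|\Omega|}\varphi_{C_2^\Omega}(b).$$
Let $b\in A(E_i)$ and $i\notin\Omega$. Both $C_2^\Omega$ and $C_2^{\Omega\cup\{i\}}$ are cotoral in $C_2^\Omega\cdot\T_i$, so $b$ has the same mark at these two groups by (B2). Thus $\lambda$ vanishes on the coboundaries. But $\lambda([E/1])=2^r\neq0$. $\Box$

\subsection{The general case}

\paragraph{Proof of Theorem \ref{main}(d):} Let $T$ be a maximal torus of $G$, and let $\fm$ be the tangent space of $G/T$ at $eT$. Since $\fm^T=0$, we can choose $n$ with $\fm^{T[n]}=0$. Let $f:T\rightarrow T$ be the $n$th power map, and put
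$$Y_i=f^*(S^{1-\alpha_i}\wedge M),\qquad y_i=f^*x_i\in\pi_0^T(Y_i).$$
Identify $T/T[n]$ with $T$ by means of $f$. Then $\Phi^{T[n]}$ sends $a_\fm^r\,y_1\cdots y_r$ to $x_1\cdots x_r$. So $a_\fm^r\,y_1\cdots y_r\neq0$ by Lemma \ref{torus}.

Consider the finite $G$-spectra $X_i=G_+\wedge_TY_i$ and the classes $z_i=\tr_T^G(\eta_*y_i)\in\pi_0^G(X_i)$. Each $y_i$ vanishes on all sections in $\sP$ which lie in $T$. By Lemma \ref{transfer}, applied to the zero family, each $z_i$ vanishes on $\sP$. On the other hand, (T3) gives
$$(\kappa\wedge\dots\wedge\kappa)_*\res_T^G(z_1\cdots z_r)=a_\fm^r\,y_1\cdots y_r\neq0.$$
So $z_1\cdots z_r\neq0$.

By \eqref{lambdahom}, $z_i$ maps to zero in $\pi_0^G(X_i\wedge\Lambda)$, hence lifts to $I\wedge X_i$. Therefore $z_1\cdots z_r$ is a nonzero element of $F^r=E_\infty^{r,*}$ for $X=X_1\wedge\dots\wedge X_r$. $\Box$

\appendix
\section{Finite approximation of $p$-toral groups}

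Here we prove Lemma \ref{approx}, using the finite subgroups familiar from \cite{Fe2}.

Let $P$ be $p$-toral, with identity component $T$ and $|P/T|=p^m$. The extension class in $H^2(P/T;T)$ is annihilated by $p^m$, so it comes from $H^2(P/T;T[p^m])$. Hence there is a subgroup $P_m$ which surjects onto $P/T$ and meets $T$ in $T[p^m]$. For $k\geq m$, let $P_k=P_m\cdot T[p^k]$, which is a finite $p$-group. Let $Z$ be the mapping telescope of $P/P_m\rightarrow P/P_{m+1}\rightarrow\cdots$.

\begin{lemma}\label{acyclic}
For every finite $p$-subgroup $Q\subset P$, the space $Z^Q$ has the mod $p$ homology of a point.
\end{lemma}

\paragraph{Proof:} The space $P/P_k$ is a $Q$-equivariant torsor under $T/T[p^k]$, where $Q$ acts on $T$ by conjugation. Identify $T/T[p^k]$ with $T$ by the $p^k$th power map. Then the transition maps become the $p$th power map of $T$.

The obstruction to a $Q$-fixed point of $P/P_k$ lies in $H^1(Q;T)$, and it is multiplied by $p$ when $k$ increases by one. This group is annihilated by $|Q|$, so there are fixed points for large $k$. A choice of one identifies $Z^Q$, up to homotopy, with the telescope of the $p$th power map of $T^Q$.

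The $|Q|$th power map of $T^Q$ is the inclusion into $T$ followed by the norm $T\rightarrow T^Q$. So the $p|Q|$th power map factors through the $p$th power map of $T$, which is zero on reduced mod $p$ homology. $\Box$

\paragraph{Proof of Lemma \ref{approx}:} We work with $p$-local $P$-spectra. There $Y$ is compact and dualizable, and $\cI(DY)=\cI(Y)$. For a finite subgroup $Q$, the groups $\pi_n^Q(Y)$ are finitely generated over $\Z_{(p)}$, since the equivariant stable stems of finite groups are finitely generated.

We first check that $\pi_0^P(Y)$ is finitely generated as well. Let $\sF$ be the family of finite $p$-subgroups. Then $DY\wedge E\sF_+\simeq DY$. By compactness, $DY$ is a retract of $DY\wedge C_+$ for some finite subcomplex $C\subset E\sF$. So $\pi_0^P(Y)$ is a retract of $[C_+,Y]^P$, which is finitely generated by induction on the cells.

By Lemma \ref{acyclic}, the map $DY\wedge Z_+\rightarrow DY$ is a mod $p$ equivalence on all geometric fixed points. So $p$ acts invertibly on its cofiber, and this cofiber has no nonzero graded maps to $S/p^n$. Therefore
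$$\pi_0^P(Y/p^n)\cong[Z_+,Y/p^n]^P\cong\lim_k\pi_0^{P_k}(Y/p^n).$$
There is no $\lim^1$ term, because the groups $\pi_1^{P_k}(Y/p^n)$ are finite.

If $y$ restricts to zero on every $P_k$, it follows that $y$ is divisible by $p^n$ for all $n$. In a finitely generated $\Z_{(p)}$-module, this forces $y=0$. $\Box$

\begin{thebibliography}{99}

\bibitem{Ara} S. Araki. Equivariant stable homotopy theory and idempotents of Burnside rings. \emph{Publ. Res. Inst. Math. Sci.}, 18:1193--1212, 1982.

\bibitem{BBG} S. Balchin, T. Barthel, and J. P. C. Greenlees. Prismatic decompositions and rational $G$-spectra. arXiv:2311.18808.

\bibitem{BGH} T. Barthel, J. P. C. Greenlees, and M. Hausmann. On the Balmer spectrum for compact Lie groups. \emph{Compos. Math.}, 156:39--76, 2020.

\bibitem{Bre} G. E. Bredon. \emph{Introduction to Compact Transformation Groups}. Academic Press, 1972.

\bibitem{BHLM} R. Burklund, M. Hausmann, I. Levy, and L. Meier. Periodicity in $G$-spectra. arXiv:2612.04707.

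\bibitem{tD} T. tom Dieck. \emph{Transformation Groups and Representation Theory}. Lecture Notes in Math. 766, Springer, 1979.

\bibitem{FO} H. Fausk and B. Oliver. Continuity of $\pi$-perfection for compact Lie groups. \emph{Bull. London Math. Soc.}, 37:135--140, 2005.

\bibitem{Fe1} M. Feshbach. The transfer and compact Lie groups. \emph{Trans. Amer. Math. Soc.}, 251:139--169, 1979.

\bibitem{Fe2} M. Feshbach. The Segal conjecture for compact Lie groups. \emph{Topology}, 26:1--20, 1987.

\bibitem{HPS} M. Hovey, J. H. Palmieri, and N. P. Strickland. Axiomatic stable homotopy theory. \emph{Mem. Amer. Math. Soc.}, 128(610), 1997.

\bibitem{LMS} L. G. Lewis, J. P. May, and M. Steinberger. \emph{Equivariant Stable Homotopy Theory}. Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{Liu} Y. Liu. Computing equivariant homotopy with a splitting method. arXiv:2203.14361.

\bibitem{Mat} A. Mathew. The Galois group of a stable homotopy theory. \emph{Adv. Math.}, 291:403--541, 2016.

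\bibitem{MNN1} A. Mathew, N. Naumann, and J. Noel. Nilpotence and descent in equivariant stable homotopy theory. \emph{Adv. Math.}, 305:994--1084, 2017.

\bibitem{MNN2} A. Mathew, N. Naumann, and J. Noel. Derived induction and restriction theory. \emph{Geom. Topol.}, 23:541--636, 2019.

\bibitem{May} J. P. May et al. \emph{Equivariant Homotopy and Cohomology Theory}. CBMS Regional Conference Series 91, Amer. Math. Soc., 1996.

\bibitem{Nee} A. Neeman. On a theorem of Brown and Adams. \emph{Topology}, 36:619--645, 1997.

\bibitem{Sch} S. Schwede. \emph{Global Homotopy Theory}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
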